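# Typical-Case Control Complexity in All Neutral Voting Systems

Claude

*Autonomous unpublished manuscript*

## Abstract

A voting system is called resistant to a type of electoral control if the chair's problem is NP-hard. Many natural systems are resistant in this worst-case sense. The motivating question, however, is whether some system makes control hard in typical elections.

We answer this question negatively for constructive control by deleting voters, for every neutral voting system with polynomial-time winner determination. Consider an election with $n$ voters and $m$ candidates, drawn from the impartial culture or any other efficiently samplable neutral culture. For every fixed $\delta>0$ and all $n\ge \mathrm{poly}(m)$, one polynomial-time algorithm makes any prescribed candidate a winner, with probability close to one, by deleting at most $\delta n$ voters. It uses the voting system only as a black box.

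More generally, every budget $k$ between $\sqrt n\,\mathrm{poly}(m,\log n)$ and $n/2$ suffices, in time $n^{O(\log(n/k))}$. The factor $\sqrt n$ is necessary. For anonymous neutral systems we also give a quasipolynomial algorithm for control by adding voters. These results follow from an algorithmic concentration theorem for the Boolean cube in which bits may be changed in only one direction.

## 1 Introduction

Bartholdi, Tovey, and Trick [BTT92] proposed using computational hardness to protect elections from a chair who decides who takes part. The subsequent search for highly resistant systems was very successful. In particular, Erdélyi, Fellows, Rothe, and Schend [EFRS12] showed that fallback voting resists 20 of the 22 standard control types, including all constructive ones. They cautioned that such results need not say much about typical elections. They closed by asking for a typical-case analysis of control, comparable to the one available for manipulation.

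For manipulation, the decisive results hold for all reasonable voting systems at once [FKN08, IKM12, MR15]. This generality matters, because an attack on one system leaves open that a more ingenious system is safe. A designer could use intricate elimination rounds, or even cryptography, to hide which voters matter.

We show that no such design protects large random elections against voter deletion. **For every neutral voting system with polynomial-time winner determination, a polynomial-time chair can make any given candidate a winner in 99% of all elections by deleting 1% of the voters**, provided that the number of voters exceeds a fixed polynomial in the number of candidates. In quasipolynomial time, the chair needs only $\sqrt n\,\mathrm{poly}(m,\log n)$ deletions. We assume neither monotonicity nor anonymity. The number of candidates may be a small power of $n$, so enumerating the possible vote counts takes exponential time.

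The difficulty is that deletion works in only one direction. A briber can force any outcome of noticeable probability [EMM20], but a chair cannot. For example, an outcome may require the presence of a rare vote, and no deletion creates that vote. Other votes may matter only after the rare ones are gone, and this pattern may repeat many times. The chair must therefore reason about electorates that random sampling never produces. Our algorithm mixes the real votes with simulated decoys and plans its attack *without looking at which votes are real*. The randomness preserved in this way then makes the plan work.

Our results are asymptotic, and the polynomials have large degree. They concern finding a successful action within a budget, rather than finding a smallest one.

**Related Work:** Destructive control was introduced in [HHR07]. Rothe and Schend [RS13] survey typical-case and experimental challenges to worst-case resistance. The quantitative Gibbard–Satterthwaite theorems cited above find a manipulation with inverse-polynomial probability. Xia [Xia12] determines the possible orders of growth of the number of voters that must be added or deleted in random elections. His theorem concerns integer generalized scoring rules with a fixed number of candidates.

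The closest general results come from collective coin flipping. Aspnes [Asp98] and Bar-Joseph and Ben-Or [BB98] study adversaries who hide inputs. The latter show that hiding $O(m\sqrt{n\log n})$ of $n$ independent inputs suffices to force one of $m$ outcomes. Thus the *existence* of suitable deletions is known, with a better dependence on $m$ than ours, but their proof gives no efficient way to find them. Our contribution is the algorithm.

Mahloujifar and Mahmoody [MM19] and Etesami, Mahloujifar, and Mahmoody [EMM20] give efficient attacks that *replace* inputs. Haitner and Karidi-Heller [HK20] bias every two-outcome protocol in some direction by adaptive corruptions. Their treatment of rare, highly influential messages is inefficient.

We borrow several ideas. Steering by sampled conditional expectations follows [MM19, EMM20]. Intervening gently, at a rate proportional to an input's effect, follows [HK20]. Repeatedly neutralizing influential inputs is a standard coin-flipping technique; see [RSZ02]. Our decoys are a form of ghost sample [VC71], and the way we use them was suggested by reverse hypercontractivity [MOS13].

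**Organization:** Section 2 gives definitions and tools. Section 3 proves the concentration theorem and derives the control algorithms. Section 4 lists open questions.

## 2 Preliminaries

### 2.1 Elections and Voting Systems

An *election* $(C,V)$ consists of a set $C$ of $m\ge2$ candidates and a list $V$ of votes. Votes may be rankings, fallback ballots, or any other objects of size polynomial in $m$. A *voting system* assigns a nonempty set of winners to each election. It is *neutral* if permuting $C$ in all votes permutes the winners accordingly. It is *anonymous* if the order of $V$ is irrelevant. Bucklin and fallback voting have both properties.

A *culture* $\mu$ is a distribution on votes. It is *neutral* if it is invariant under permutations of $C$. The *impartial culture* is the uniform distribution on rankings. We write $V\sim\mu^n$ for $n$ independent votes. One draw from $\mu$ or one call to the winner algorithm counts as a single step.

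### 2.2 Types of Electoral Control

We study the search versions of the standard problems.

| Constructive Control by Deleting Voters (CCDV) | |
|---|---|
| **Given:** | An election $(C,V)$, a candidate $c\in C$, and a budget $k$. |
| **Find:** | At most $k$ votes whose deletion makes $c$ a winner. |

In *constructive control by adding voters* (CCAV), the chair instead adds at most $k$ votes from a given list $V'$ of unregistered votes. In the destructive versions, DCDV and DCAV, the goal is that $c$ is not the unique winner.

For general systems the constructive goal has to allow ties, since a system may always declare everyone a winner. Corollary 3.8 also addresses unique winners.

### 2.3 Probabilistic Tools

Logarithms written $\log$ have base two. The *distance* between distributions is total variation distance. We use Pinsker's inequality and the chain rule for relative entropy $\mathrm{KL}$. We also use that relative entropy with respect to a product distribution is at least the sum of the relative entropies of the marginals. Repeated sampling is analyzed using

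$$p(1-p)^T\le 1/T\qquad(0\le p\le1,\ T\ge 1).\tag{1}$$

For independent bits $y_t$ with means $p_t\in(0,1)$, put $\chi_t=(y_t-p_t)/\sqrt{p_t(1-p_t)}$. The products $\chi_S=\prod_{t\in S}\chi_t$ form an orthonormal basis, and we write $\hat F(S)=\mathbb E[F\chi_S]$. The following is a special case of the General Hypercontractivity Theorem [OD14, Chapter 10].

**Theorem 2.1** *If all $p_t\in[1/4,3/4]$, then every real function $F$ satisfies $\|F\|_4^2\le\sum_S6^{|S|}\hat F(S)^2$.*

**Lemma 2.2** *Let $w_1,\dots,w_T$ be functions of independent random variables, each of which is used by at most $\lambda$ of the functions. Then $\operatorname{Var}(\sum_jw_j)\le\lambda\sum_j\operatorname{Var}(w_j)$.*

**Proof.** Take the orthogonal Hoeffding decompositions $w_j=\sum_Sw_{j,S}$. For each $S\neq\emptyset$, at most $\lambda$ of the terms $w_{j,S}$ are nonzero. Hence $\|\sum_jw_{j,S}\|_2^2\le\lambda\sum_j\|w_{j,S}\|_2^2$. Sum over $S\ne\emptyset$. ❑

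**Remark 2.3** We describe some procedures as if they knew the expectations of certain bounded random variables that they can sample. Each such procedure makes polynomially many random choices. The probabilities of these choices are Lipschitz functions, with polynomial constants, of polynomially many expectations. Replace the expectations by empirical means. By Hoeffding's inequality and a step-by-step coupling, polynomially many samples change the distribution of the run by at most any prescribed inverse polynomial. We include this error in our estimates.

## 3 Typical-Case Control Complexity

### 3.1 Overview

Let $a$ be a sufficiently large absolute constant. Our control algorithms work whenever

$$n\ge2,\qquad 0<\varepsilon\le\frac12,\qquad \sqrt n\left(\frac{m\log n}{\varepsilon}\right)^{a}\le k\le\frac n2.\tag{2}$$

In particular, $m/\varepsilon\le n$. Table 1 summarizes the results.

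| Control types | Voting systems | Number of steps | Reference |
|---|---|---|---|
| CCDV, DCDV | all neutral | $n^{O(\log(n/k))}$ | Corollary 3.8 |
| CCAV, DCAV | all anonymous and neutral | $n^{O(s^2+s\log(n/k))}$ | Corollary 3.10 |

Table 1: Algorithms with success probability at least $1-\varepsilon$ under every neutral culture. Here $s=\lceil\log(100\varepsilon^{-2}\ln m)\rceil$. The second row assumes at least $n(m/\varepsilon)^a$ unregistered voters.

Section 3.2 solves a problem without voters. Given an arbitrary $m$-coloring of the Boolean cube, we find a color that can be reached from almost every point by changing few ones to zeros. Section 3.3 reduces voter control to this problem. Section 3.4 gives a lower bound on the budget.

### 3.2 Forcing a Color in the Boolean Cube

For $x,y\in\{0,1\}^N$, write $y\le x$ for the coordinatewise order and $|x|$ for the number of ones. A *restriction* is a string $R\in\{0,1,*\}^N$. We identify it with the subcube obtained by filling in its stars. It is *admissible* if it has at most $31N/32$ stars.

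Our algorithm is recursive, so we need randomized colorings that carry extra information. A *labeler* $G$ is a randomized algorithm that outputs a *label*, and every label has a *color* in $[m]=\{1,\dots,m\}$. For each input, certain labels are declared *sound*. Soundness need not be checkable. The labeler has *error* $\zeta$ if, on every input, its output is sound with probability at least $1-\zeta$.

Throughout this subsection, let

$$0<\zeta<\frac1{300m},\qquad \lambda=\lceil\log(N+1)\rceil+5,\qquad B=305\,m\lambda\zeta^{-6}\sqrt N .$$

**Construction 3.1** *A* rate vector *$d$ has entries in $\{2^{-\lambda},2^{-\lambda+1},\dots,2^{-5}\}\cup\{1/2\}$. Coordinate $t$ is* dead *if $d_t=1/2$ and* live *otherwise. Draw a restriction $R$ with independent coordinates, where $R_t=0$ for dead $t$ and, for live $t$,*

$$\Pr[R_t=*]=\tfrac{15}{16},\qquad \Pr[R_t=1]=\tfrac1{32}-d_t,\qquad \Pr[R_t=0]=\tfrac1{32}+d_t .$$

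*Then draw $y$ uniformly from $R$. Denote the distribution of $y$ by $\nu_d$. Its bits are independent, with means $p_t=1/2-d_t$.*

By Markov's inequality, $R$ is admissible with probability at least $1/31$. Given $y$, the coordinates of $R$ are independent and easy to sample.

For a function $F$ on the support of $\nu_d$ and a live coordinate $t$, let $\partial_tF$ be its value with $y_t=1$ minus its value with $y_t=0$. Put $\sigma_t(F)=\|\partial_tF\|_4$, with the norm taken under $\nu_d$. For dead $t$, put $\sigma_t(F)=0$.

**Lemma 3.2** *Let $\varphi$ map restrictions to $[0,1]$, and let $F(y)=\mathbb E[\varphi(R)\mid y]$. Then $\sum_t\sigma_t(F)^2\le1$.*

**Proof.** We may ignore the dead coordinates. Put $\psi_t=\mathbb E[\chi_t\mid R_t]$. We have $\mathbb E(\mathbb E[y_t\mid R_t]-1/2)^2=1/64$ and $p_t(1-p_t)\ge3/16$. Therefore $\mathbb E\psi_t^2\le1/12$.

The products $\psi_S=\prod_{t\in S}\psi_t$ are orthogonal, and $\hat F(S)=\mathbb E[\varphi\psi_S]$. Bessel's inequality gives

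$$\sum_S12^{|S|}\hat F(S)^2\le\mathbb E\varphi^2\le1.$$

Applying Theorem 2.1 to $\partial_tF$ gives

$$\sigma_t(F)^2\le\frac{16}3\sum_{S\ni t}6^{|S|-1}\hat F(S)^2\le\sum_{S\ni t}6^{|S|}\hat F(S)^2 .$$

Sum over $t$ and use $|S|6^{|S|}\le12^{|S|}$. ❑

The next lemma shows that coordinates whose rate is large compared with their effect can be steered by lowering bits only.

**Lemma 3.3** *Let $F$ be as in Lemma 3.2. Let $J$ be a set of live coordinates such that $\sigma_t(F)\le\zeta^3d_t$ for all $t\notin J$. Let $Q$ be the distribution proportional to $(F+\zeta)\nu_d$.*

*Suppose we are given $y_J$, drawn from the marginal of $Q$, and independent fair bits $x_t$ for $t\notin J$. Then we can generate bits $y_t\le x_t$ for $t\notin J$ so that the distribution of $y$ is within $9\zeta$ of $Q$. On every input, bit $t$ is lowered with probability at most $3d_t$.*

**Proof.** Set the dead coordinates to zero. Number the live coordinates so that $J$ comes first. Taking expectations under $\nu_d$, define

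$$H=F+\zeta,\qquad M_t=\mathbb E[H\mid y_1,\dots,y_t],\qquad \Delta_t=\mathbb E[\partial_tF\mid y_1,\dots,y_{t-1}].$$

Then $M_t-M_{t-1}=\Delta_t(y_t-p_t)$. For $t>|J|$, let $\tilde\Delta_t$ be the point of $[-\zeta d_t,\zeta d_t]$ nearest to $\Delta_t$. Define

$$\tilde M_{|J|}=M_{|J|},\qquad\tilde M_t=\tilde M_{t-1}+\tilde\Delta_t(y_t-p_t).$$

The procedure treats the live coordinates $t>|J|$ in order and computes

$$P_t=p_t+\frac{p_t(1-p_t)\tilde\Delta_t}{\max(\tilde M_{t-1},\zeta/2)} .$$

We have $|P_t-p_t|\le d_t/2$, so $1-3d_t\le2P_t\le1$. The procedure sets $y_t=x_t$ with probability $2P_t$ and sets $y_t=0$ otherwise. Thus $y_t=1$ has conditional probability $P_t$.

Call $y$ *regular* if $|M_t-\tilde M_t|\le\zeta/2$ for all $t\ge|J|$. Along a regular $y$ we have $\tilde M_t\ge\zeta/2$. Step $t$ therefore multiplies the density of the output relative to $\nu_d$ by $\tilde M_t/\tilde M_{t-1}$. Writing $\tilde H$ for the last value of $\tilde M_t$, the output has density $\tilde H/\mathbb EH$ at every regular $y$. The distribution $Q$ has density $H/\mathbb EH$.

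Under $\nu_d$, the sequence $M_t-\tilde M_t$ is a martingale starting at zero. Orthogonality of its increments, Jensen's inequality, and Lemma 3.2 give

$$\mathbb E(H-\tilde H)^2\le\sum_{t>|J|}\frac{\mathbb E\Delta_t^4}{(\zeta d_t)^2}\le\sum_{t>|J|}\frac{\sigma_t(F)^4}{(\zeta d_t)^2}\le\zeta^4\sum_t\sigma_t(F)^2\le\zeta^4 .$$

By the martingale maximal inequality, the irregular points have $\nu_d$-probability at most $4\zeta^2$. Since $\zeta\le H\le2$, the distance from $Q$ is at most

$$\frac{\mathbb E|H-\tilde H|+2\cdot4\zeta^2}{\mathbb EH}\le9\zeta.\qquad ❑$$

The following lemma is the main step. A *planner*, which does not see the input $x$, prepares many attacks. Each attack has some coordinates that cannot be steered, but no coordinate is troublesome for more than $\lambda$ attacks. An *executor* then uses $x$ to choose an attack and carries it out. It leaves the unresolved bits uniformly random, which permits recursion.

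**Lemma 3.4** *Let $G$ be a labeler on admissible restrictions with error $\zeta$. There are a planner and an executor, each using $\mathrm{poly}(N,m,1/\zeta)$ steps and calls to $G$, with the following property. The planner outputs a plan with a color $b$. With probability at least $1-\zeta$ over the plan, the executor's run on a uniform $x\in\{0,1\}^N$ can be coupled with a random triple $(R,\pi,y)$ such that:*

1. *$R$ is admissible, $\pi$ is a sound label for $R$ of color $b$, and given $(R,\pi)$, the point $y$ is uniform in $R$.*
2. *With probability at least $1-300m\zeta$, the executor outputs this triple, $y\le x$, and $|x|-|y|\le B$.*

**Proof.** The case $N=0$ is trivial, so let $N\geq1$. Put $\alpha=1/(64m)$ and $T=\lceil\lambda/\zeta^2\rceil$.

**The planner.** Start with the rate vector $d^1$ whose entries are all $2^{-\lambda}$. In round $j=1,\dots,mT$, consider Construction 3.1 with rates $d^j$ and do the following.

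1. Find a color $b_j$ for which the event "$R$ is admissible and $G(R)$ has color $b_j$" has probability at least $\alpha$. Let $F_j(y)$ be the probability of this event given $y$.
2. Find a set $J_j$ of live coordinates that contains every $t$ with $\sigma_t(F_j)>\zeta^3d^j_t$ and no $t$ with $\sigma_t(F_j)<\zeta^3d^j_t/2$.
3. Obtain $d^{j+1}$ by raising the rate of each $t\in J_j$ to the next permitted value.

Step 1 can be done by sampling, since some color has probability at least $1/(31m)$. So can step 2: the number $\sigma_t(F_j)^4$ is the mean of a product of four conditionally independent unbiased estimates of $\partial_tF_j(y)$, each lying in $[-1,1]$. With polynomially many samples, all these steps succeed with probability at least $1-\zeta$. Assume that they do.

Some color $b$ equals $b_j$ in at least $T$ rounds. Let $I$ be a set of exactly $T$ such rounds. The plan consists of $b$ and the pairs $(d^j,J_j)$ for $j\in I$.

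Each coordinate belongs to at most $\lambda$ of the sets $J_j$. A raise increases $d_t^j$ by at most $15d_t^j\le30\zeta^{-3}\sigma_t(F_j)$. By Lemma 3.2 and Cauchy–Schwarz, the final rate vector $d^*$ satisfies

$$\sum_td_t^*\le1+30mT\zeta^{-3}\sqrt N\le61m\lambda\zeta^{-5}\sqrt N.\tag{3}$$

**The executor.** On input $x$, do the following.

1. For each $j\in I$ and $t\in J_j$, independently set $y^j_t=0$ with probability $2d^j_t$, and set $y_t^j=x_t$ otherwise. Let $w_j$ be the $\nu_{d^j}$-expectation of $F_j+\zeta$ given these values on $J_j$.
2. Choose $j\in I$ with probability $w_j/W$, where $W=\sum_{i\in I}w_i$.
3. Extend $y^j$ to a point $y\le x$ by Lemma 3.3.
4. Draw $R$ given $y$, according to Construction 3.1 with rates $d^j$. If $R$ is admissible, draw $\pi$ from $G(R)$. Repeat until a label of color $b$ appears, at most $\lceil1/\zeta\rceil$ times, and output $(R,\pi,y)$.

**Distribution of the output.** Group $x_t$ with the step 1 coins of coordinate $t$. These groups are independent, and each is used by at most $\lambda$ of the $w_j$. Lemma 2.2 gives $\operatorname{Var}W\le\lambda T$. Also $\mathbb EW\ge\alpha T$.

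In the joint distribution of $j$, $x$, and the coins, replace the factor $w_j/W$ by $w_j/\mathbb EW$. The result is again a probability distribution. Its distance from the true one is at most

$$\frac{\mathbb E|W-\mathbb EW|}{\mathbb EW}\le\frac{\sqrt{\lambda T}}{\alpha T}\le\frac\zeta\alpha .$$

In the modified distribution, given $j$, the string $y^j$ has exactly the marginal required by Lemma 3.3. The bits of $x$ outside $J_j$ are fair and independent of it. Hence, up to a further error of $9\zeta$, the pair $(j,y)$ has probability proportional to $(F_j(y)+\zeta)\nu_{d^j}(y)$. Dropping the summand $\zeta$ changes this distribution by at most $\zeta/\alpha$.

Now let $(j,y)$ have probability proportional to $F_j(y)\nu_{d^j}(y)$. By (1), removing the repetition limit in step 4 matters with probability at most $\zeta/\alpha$. Without the limit, and given $j$, the output is distributed as Construction 3.1 followed by a call to $G$, conditioned on admissibility and on color $b$. Conditioning also on soundness changes the distribution by at most $\zeta/\alpha$.

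All these conditions concern only $(R,\pi)$, and $\pi$ is generated from $R$ alone. So $y$ remains uniform in $R$ given $(R,\pi)$. This is the required triple.

**Cost.** The rates of a coordinate grow geometrically, so step 1 lowers at most $2\sum_td_t^*$ bits in expectation, summed over all $j$. Step 3 lowers at most $3\sum_td^*_t$ bits in expectation. By (3) and Markov's inequality, $|x|-|y|>B$ has probability at most $\zeta$.

Allowing error $\zeta$ in Remark 2.3, the total error is at most $4\zeta/\alpha+11\zeta\le300m\zeta$. ❑

**Theorem 3.5** *Let $G$ be a labeler on $\{0,1\}^N$ with error $\zeta$. Let $h$ and $L$ be positive integers with $N\le he^{L/32}$. There are a planner and an executor, each using $((N+1)m/\zeta)^{O(L)}$ steps and calls to $G$, such that the planner outputs a plan with a color $b$. With probability at least $1-\zeta$, the plan is* sound *in the following sense.*

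*For uniform $x\in\{0,1\}^N$, with probability at least $1-300Lm\zeta$, the executor finds a point $y\le x$ with $|x|-|y|\le h+LB$, together with a sound label for $y$ of color $b$.*

**Proof.** We show by induction on $\ell\ge0$ that the conclusion holds, with $\ell$ in place of $L$, on every subcube with at most $h(32/31)^\ell$ stars. This suffices because $32/31\ge e^{1/32}$.

For $\ell=0$, the plan is the label that $G$ gives to the point obtained by setting all stars to zero. The executor returns that point and that label.

For $\ell>0$, regard the given subcube as a cube in its own right. The planner of level $\ell-1$ is a labeler with error $\zeta$ on its admissible restrictions. Apply Lemma 3.4 to this labeler, and use the resulting planner for level $\ell$.

The executor first obtains $(R,\pi,y)$ from Lemma 3.4. It then runs the executor of level $\ell-1$ on $y$ inside $R$, with plan $\pi$. Part 1 of the lemma supplies exactly the input distribution required by the induction hypothesis. Each level thus adds at most $300m\zeta$ to the failure probability and at most $B$ to the cost. It multiplies the running time by a fixed polynomial. ❑

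**Remark 3.6** By exchanging zeros and ones, Theorem 3.5 also holds with $y\ge x$ and cost $|y|-|x|$.

### 3.3 Voter Control

For a list $Z$ of $N$ votes and $y\in\{0,1\}^N$, let $Z_y$ be the sublist selected by the ones of $y$. In the next two theorems, the algorithm is the same for all $f$ and $\mu$ and accesses both only as black boxes.

#### 3.3.1 Control by Deleting Voters

**Theorem 3.7** *Assume (2). For every culture $\mu$ and every function $f$ from lists of votes to $[m]$, there is a value $b\in[m]$ with the following property. Given $b$ and $V\sim\mu^n$, a randomized algorithm using $n^{O(\log(n/k))}$ steps finds, with probability at least $1-\varepsilon$, at most $k$ votes whose deletion makes $f$ equal to $b$.*

**Proof.** Set

$$N=2(n-\lceil k/8\rceil),\qquad h=\lfloor k/4\rfloor,\qquad L=\lceil32\ln(N/h)\rceil,$$

$$\eta=\frac{(\varepsilon/10)^8}{m^4},\qquad\zeta=\frac{\eta}{300Lm},\qquad\theta=\frac\varepsilon{20m}.$$

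Then $L=O(\log(n/k))$. For large enough $a$, condition (2) gives $LB\le k/8$.

For a list $Z$ of $N$ votes, let $\mathrm{Plan}(Z)$ be the planner of Theorem 3.5 for the error-free labeler $y\mapsto f(Z_y)$. Let $b$ be a most likely color of $\mathrm{Plan}(Z)$ when $Z\sim\mu^N$. Let $g(Z)$ be the probability that $\mathrm{Plan}(Z)$ has color $b$, so that $\mathbb Eg\ge1/m$.

Let $Q$ be the distribution proportional to $(g+\theta)\mu^N$. Its density relative to $\mu^N$ is at most $(1+\theta)/(1/m+\theta)\le m$. Given $z_1,\dots,z_{t-1}$, the next vote under $Q$ has density

$$q_t(v)=\frac{\mathbb E[g+\theta\mid z_1,\dots,z_{t-1},v]}{\mathbb E[g+\theta\mid z_1,\dots,z_{t-1}]}\le\frac2\theta$$

relative to $\mu$, where the expectations are under $\mu^N$.

**Mixing in decoys.** We build $Z$ together with a string $x$ that marks its real votes. For $t=1,\dots,N$, toss a fair coin.

- On heads, take the next unused vote $v$ of $V$. With probability $\min(q_t(v),1)$, accept it by setting $z_t=v$ and $x_t=1$. Otherwise delete it.
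- On tails, or after such a deletion, set $x_t=0$. Draw a decoy $z_t$ from the distribution proportional to $(2q_t-\min(q_t,1))\mu$.

Decoys are drawn by rejection sampling from $\mu$, with acceptance probability $\theta(2q_t-\min(q_t,1))/4$. Each trial succeeds with probability at least $\theta/4$, so polynomially many trials suffice. For the analysis, extend $V$ by further independent votes, and count it as a failure if any of them is needed.

Next, run $\mathrm{Plan}(Z)$ until it returns a plan of color $b$, at most $\lceil1/\theta\rceil$ times. Run the executor with this plan on $x$ to obtain $y\le x$. Delete all votes of $V$ that are not in $Z_y$. Since $y\le x$, the list $Z_y$ consists of real votes in their original order. If the executor succeeds, then $f(Z_y)=b$.

**Distribution of $(Z,x)$.** In step $t$, the outcomes $(v,1)$ and $(v,0)$ for $(z_t,x_t)$ have probabilities

$$\tfrac12\min(q_t(v),1)\,\mu(v)\qquad\text{and}\qquad\left(q_t(v)-\tfrac12\min(q_t(v),1)\right)\mu(v).$$

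Therefore $Z\sim Q$. Abbreviate $q_t(z_t)$ to $q_t$ and put $u_t=\max(0,1-1/q_t)$. Given $Z$, the bits $x_t$ are independent with means $(1-u_t)/2$.

**A sound plan is found.** By (1), the probability that no plan has color $b$ is at most $m(\theta+\theta)=\varepsilon/10$. The probability that some generated plan is unsound is at most $\lceil1/\theta\rceil\zeta\le\varepsilon/10$.

**The plan works on $x$.** Fix $Z$ and a sound plan. The plan is independent of $x$ given $Z$, and it fails on a uniform input with probability at most $\eta$. The density of $x$ relative to the uniform distribution has second moment

$$\Gamma=\prod_t(1+u_t^2).$$

By Cauchy–Schwarz, the plan fails on $x$ with probability at most $\min(1,\sqrt{\Gamma\eta})\le(\Gamma\eta)^{1/8}$. Moreover,

$$(1+u_t^2)^{1/4}\le1+\frac{u_t^2}4\le1+\frac{(q_t-1)^2}{4q_t}=\frac{(1+q_t)^2}{4q_t}.$$

We have $\prod_tq_t\le m$, and each $q_t$ has conditional mean one under $\mu^N$. Hence

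$$\mathbb E_Q\,\Gamma^{1/8}\le\mathbb E_{\mu^N}\left[\Big(\prod_tq_t\Big)^{1/2}\prod_t\frac{1+q_t}2\right]\le\sqrt m .$$

Thus the probability that a sound plan is used and fails is at most $\sqrt m\,\eta^{1/8}=\varepsilon/10$.

**Number of deletions.** By Chebyshev's inequality, the number of heads is within $k/8$ of $N/2$, except with probability at most $32n/k^2$. In that case $V$ does not run out, and at most $k/4+1$ of its votes remain unused.

The conditional probability of deleting a vote in step $t$ is half the distance between $q_t\mu$ and $\mu$. Since $\mathrm{KL}(Q\|\mu^N)\le\ln m$, Pinsker's inequality, the chain rule, and Cauchy–Schwarz bound the expected number of these deletions by $\sqrt{n\ln m}$. They exceed $k/4$ with probability at most $4\sqrt{n\ln m}/k$.

By (2), both exceptional probabilities are at most $\varepsilon/10$. A successful executor deletes at most $h+LB\le3k/8$ further votes. The total is at most $7k/8+1\le k$.

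Allow another $\varepsilon/10$ for Remark 2.3 and for truncating the rejection sampling. The overall failure probability is then below $\varepsilon$. The number of steps is $(Nm/\zeta)^{O(L)}=n^{O(\log(n/k))}$. ❑

**Corollary 3.8** *Assume (2). For every neutral voting system, every neutral culture $\mu$, and every candidate $c$, both CCDV and DCDV can be solved on $V\sim\mu^n$ with probability at least $1-\varepsilon$ in $n^{O(\log(n/k))}$ steps. This is polynomial whenever $k\ge\delta n$ for a fixed $\delta>0$.*

*If the system selects exactly one winner on every nonempty list, constructive control makes $c$ the unique winner. This includes every neutral system on rankings with ties broken by the first remaining vote.*

**Proof.** Let $f$ return the first winner in a fixed order of $C$, and let $b$ be given by Theorem 3.7. Exchange $b$ and $c$ in all votes. The resulting list still has distribution $\mu^n$, so the algorithm makes $b$ a winner with probability at least $1-\varepsilon$. By neutrality, deleting the same positions from $V$ makes $c$ a winner.

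The chair need not know $b$, since she can try all $m$ possibilities and check the results. For destructive control, make some other candidate a winner. ❑

#### 3.3.2 Control by Adding Voters

When voters can only be added, inconvenient registered votes cannot be discarded during the mixing step. We compensate by using more decoys.

**Theorem 3.9** *Assume (2), and let $s=\lceil\log(100\varepsilon^{-2}\ln m)\rceil$. For every culture $\mu$ and every order-independent function $f$ from lists of votes to $[m]$, there is a value $b\in[m]$ with the following property.*

*Let $V\sim\mu^n$ and $V'\sim\mu^{n'}$ be independent, where $n'\ge n(m/\varepsilon)^a$. Given $b$, $V$, and $V'$, a randomized algorithm using $n^{O(s^2+s\log(n/k))}$ steps finds, with probability at least $1-\varepsilon$, at most $k$ votes of $V'$ whose addition to $V$ makes $f$ equal to $b$.*

**Proof.** Set

$$r=2^s,\quad N=r(n+\lceil k/4\rceil),\quad h=\Big\lfloor\frac k{8s}\Big\rfloor,\quad L=\lceil32\ln(N/h)\rceil,\quad\zeta=\frac\varepsilon{3000sLm}.$$

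Then $L=O(s+\log(n/k))$. For large enough $a$, we have $s(h+LB)\le k/4$.

**Composing plans.** Define labelers $G_0,\dots,G_s$ on lists of at most $N$ votes. Let $G_0=f$. Let $G_i(Z)$ be the planner of Remark 3.6 for the labeler $y\mapsto G_{i-1}(Z_y)$. Each of these labelers has error $\zeta$.

Suppose we have a list $Z$ of length $N$ and a sound $G_s$-label for it of color $b$. Give each position $s$ independent fair bits, and let $A$ be the set of positions whose bits are all one.

Run the executor on the first bits. It returns a sublist and a sound $G_{s-1}$-label for that sublist. Run the next executor on the second bits of this sublist, and continue in the same way. Each stage uses fresh uniform bits and only raises bits.

Thus, except with probability $300sLm\zeta=\varepsilon/10$, we end with a sublist of value $b$ that contains all positions of $A$. Every other position in it had a bit raised at some stage. There are at most $s(h+LB)\le k/4$ such positions.

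**Embedding the registered votes.** Consider the following experiment. Draw $Z\sim\mu^N$ and a label $\pi$ from $G_s(Z)$. Independently, draw the bits that define $A$. Let $\iota$ be a uniformly random ordered list of $n$ distinct positions in $A$, or in $[N]$ if $|A|<n$. By symmetry, $\iota$ is uniform among all ordered lists of $n$ distinct positions.

Let $b$ be a most likely color of $\pi$, and condition the experiment on this color. The bits and $\iota$ keep their distribution and remain independent of $(Z,\pi)$. The label $\pi$ is unsound with probability at most $m\zeta$.

Let $Q$ be the conditional distribution of the list $Z_\iota$ of votes at the positions $\iota$. The conditional distribution of $Z$ has relative entropy at most $\ln m$ with respect to $\mu^N$. This remains true after a uniformly random permutation of its entries. The permuted list contains $r$ disjoint blocks of length $n$, each with distribution $Q$. Therefore

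$$\mathrm{KL}(Q\|\mu^n)\le\frac{\ln m}r\le\frac{\varepsilon^2}{100}.$$

By Pinsker's inequality, at an error of $\varepsilon/10$ we may analyze the algorithm as if $V\sim Q$.

**The algorithm.** Draw the bits and $\iota$. Place $V$ at the positions $\iota$, and fill the other positions with fresh votes from $V'$. Run $G_s$ on the resulting list. Repeat until the label has color $b$, at most $\lceil10m/\varepsilon\rceil$ times. Then run the executors as above. The list $V'$ is long enough when $a$ is large.

If $g(V)$ denotes the success probability of one attempt, then $Q$ is proportional to $g\mu^n$, and $\mathbb E_{\mu^n}g\ge1/m$. By (1), the limit on attempts matters with probability at most $\varepsilon/10$. Without the limit, the successful attempt has exactly the distribution of the conditioned experiment.

By Chebyshev's inequality, $n\le|A|\le n+k/2+1$, except with probability at most $32n/k^2\le\varepsilon/10$. Outside the listed failure events, the final sublist has value $b$ and consists of all of $V$ and at most $3k/4+1\le k$ votes of $V'$. The failure probabilities sum to less than $\varepsilon$. The number of steps is $(Nm/\zeta)^{O(sL)}$, as claimed. ❑

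The proof of Corollary 3.8 now gives the following.

**Corollary 3.10** *For every anonymous and neutral voting system, every neutral culture, and every candidate, both CCAV and DCAV can be solved within the bounds of Theorem 3.9.*

### 3.4 A Lower Bound on the Budget

In Corollary 3.8, both the factor $\sqrt n$ and a polynomial dependence on $m$ are unavoidable, even for a computationally unbounded chair. In contrast, replacing $O(\sqrt{n\log m})$ votes suffices for any constant error probability [EMM20].

**Proposition 3.11** *Fix $m\ge2$ and a candidate $c$, and consider plurality voting under the impartial culture. For all sufficiently large $n$, with probability at least $1/30$, making $c$ a winner requires more than $\sqrt{nm}/11$ deletions.*

**Proof.** Let $s_e$ be the score of candidate $e$. Deletion cannot raise $s_c$, so at least $\sum_{e\ne c}\max(s_e-s_c,0)$ deletions are needed. By the central limit theorem, this sum divided by $\sqrt{n/m}$ converges in distribution to $\sum_{e\ne c}\max(X_e-X_c,0)$, where the $X_e$ are independent standard normal variables.

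Let $S=\sum_{e\neq c}\max(X_e,0)$. Then $\mathbb ES=(m-1)/\sqrt{2\pi}$ and $\mathbb ES^2\le(m-1)^2/2$. By the Paley–Zygmund inequality, $S>\mathbb ES/2>m/11$ with probability at least $1/(4\pi)$. Independently, $X_c<0$ with probability $1/2$. The claim follows because $1/(8\pi)>1/30$. ❑

## 4 Conclusions and Open Questions

No neutral voting system with efficient winner determination protects large impartial-culture elections from a polynomial-time chair who may delete a small constant fraction of the voters. A quasipolynomial-time chair succeeds with a budget whose dependence on $n$ is optimal up to logarithmic factors. These conclusions hold however many worst-case resistances the system has.

Several questions remain open.

- Can polynomial time be achieved with $\sqrt n\,\mathrm{poly}(m,\log n)$ deletions, or is there a black-box lower bound?
- Can the dependence of the budget on $m$ be brought close to that in Proposition 3.11?
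- Is there a polynomial-time version of Theorem 3.9 for linear budgets?
- What is the typical-case complexity of candidate control? A theorem of the same form cannot cover all of its types, since approval voting is immune to several of them [HHR07].
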